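\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Minimal Graphs in the Hyperbolic Space]
{A Short Proof of the Boundary Regularity\\ of Minimal Graphs in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Jiang proved that a minimal graph in the hyperbolic space is, near its asymptotic
boundary, a polynomial in the logarithm of the distance to the boundary, with coefficients almost
as regular as the boundary. We give a short, self-contained proof of this theorem and of its smooth
version. The coefficients are recovered from the solution by an explicit interpolation formula on
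normal lines. As a result, no tangential H\"older norm has to be carried through the expansion, and
no extension lemma is needed in the case of finite regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Anderson \cite{Anderson} constructed area-minimizing hypersurfaces in $\mathbb H^{n+1}$ with
prescribed asymptotic boundaries, and Hardt and Lin \cite{HardtLin} studied their $C^1$-regularity at
infinity. To obtain higher regularity, Lin \cite{Lin} wrote such a hypersurface locally as a graph over a
vertical half-plane. Let $y=(x,t)\in\R^{n-1}\times\R$, let $B_R^+$ be the half ball
$\{|y|<R,\ t>0\}$, and let $B_R'$ be the flat part of its boundary. The function representing the graph satisfies
\begin{align}
\Delta u-\frac{u_iu_j}{1+|Du|^2}u_{ij}-\frac{nu_t}{t}&=0\quad\text{in }B_R^+,\label{eq-u}\\
u&=\varphi\quad\text{on }B_R'.\label{eq-bdry}
\end{align}
For smooth $\varphi$, Lin \cite{Lin} and Tonegawa \cite{Tonegawa} showed that $u$ is smooth up to
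$B_R'$ when $n$ is even. When $n$ is odd there is an obstruction, which appears as a term
$t^{n+1}\log t$ in the formal expansion of Graham and Witten \cite{GW}. Han and Jiang
\cite[Theorems 1.1 and 1.2]{HJ} described the resulting singularity by the following two theorems.
They stated them for odd $n\ge3$; the parity of $n$ plays no role below.

\begin{theorem}\label{thm-smooth}
Let $n\ge2$ and $\varphi\in C^\infty(B_R')$, and let $u\in C(\bar B_R^+)\cap C^\infty(B_R^+)$ solve
\eqref{eq-u}--\eqref{eq-bdry}. Then there is a function $U(x,t,s)$, smooth on $\bar B_r^+\times\R$
for every $r<R$, such that
$$u(x,t)=U(x,t,t^n\log t)\quad\text{in }B_R^+.$$
If $U_{ts}(\cdot,0,0)=0$ on $B_R'$, then $u\in C^\infty(\bar B_r^+)$ for every $r<R$.
\end{theorem}

\begin{theorem}\label{thm-finite}
Let $n\ge2$ and $\varphi\in C^{\ell,\alpha}(B_R')$, with $\ell\ge n+1$ and $\alpha\in(0,1)$, and let
$u\in C(\bar B_R^+)\cap C^\infty(B_R^+)$ solve \eqref{eq-u}--\eqref{eq-bdry}. Let $m$ be the integer with
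$m<\ell/n\le m+1$. Then there are functions $w_0,\dots,w_m$, which belong to
$C^{\ell,\epsilon}(\bar B_r^+)$ for all $\epsilon\in(0,\alpha)$ and $r<R$, such that
$$u=w_0+w_1\log t+\dots+w_m(\log t)^m\quad\text{in }B_R^+,$$
and $\partial_t^iw_j=0$ on $B_R'$ for $1\le j\le m$ and $0\le i\le jn$.
If also $\partial_t^{n+1}w_1=0$ on $B_R'$, then $w_1=\dots=w_m=0$, and hence
$u\in C^{\ell,\epsilon}(\bar B_r^+)$ for all $\epsilon\in(0,\alpha)$ and $r<R$.
\end{theorem}

In this paper we give a shorter proof of both theorems. It also yields the corresponding results
\cite[Theorems 5.2 and 5.3]{HJ} for a general class of singular equations; see Theorems
\ref{thm-gen-finite} and \ref{thm-gen-smooth}.

We compare the two proofs. In \cite{HJ}, the solution is expanded in the functions $t^i(\log t)^j$, and the
H\"older regularity in $x$ of every coefficient and every remainder is followed through the iteration. This
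rests on four lemmas about singular integrals with parameters. The functions $w_j$ are then built from the coefficients
by an extension lemma, proved by solving a boundary value problem of high order. Jiang and Xie \cite{JX}
recently treated higher codimension along the same lines. See also Han and Xie \cite{HX} for linear
equations, and Marx-Kuo \cite{MK} for expansions in the smooth case by the edge calculus.

Our starting point is that the solution itself provides the extension. If $f(t)=a+b\log t$, then
$b=(f(t)-f(t/2))/\log2$. In the same way, we define
\begin{equation}\label{eq-idea}
w_j(x,t)=\sum_{h}q_{jh}(\log t)\,u(x,2^{-h}t),
\end{equation}
where the sum is finite and the $q_{jh}$ are universal polynomials. This formula does not act on $x$. Hence
$w_j$ inherits the tangential regularity of $u$ up to a power of $\log t$, which accounts for the passage from $\alpha$
to $\epsilon$. It remains only to expand the functions $\partial_x^\beta u$ on each normal line, with coefficients
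that are merely continuous in $x$. This takes one induction and one lemma on an ordinary differential equation. The tangential
estimates are shortened as well: the single barrier in Lemma \ref{lem-barrier} gives all of them, including the initial
estimate that \cite{HJ} quotes from \cite{Lin}.

Several ingredients are borrowed. The plan of proving tangential regularity first and then
integrating in the normal variable is that of \cite{Lin} and \cite{HJ}; it is also used in
\cite{LM,AC,JW}. The gradient estimate follows Korevaar \cite{Korevaar}. The count of logarithms and
the Borel summation in the smooth case correspond to steps in \cite{HJ}. Formula \eqref{eq-idea} is a form of
Richardson extrapolation \cite{Sidi}, and the mixed difference used in the proof of Theorem \ref{thm-gen-finite} is a classical device;
compare \cite[Chapter II, Lemma 3.1]{LSU}. The only results we quote are standard interior elliptic estimates and
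Borel's lemma.

The paper is organized as follows. Section \ref{sec-setup} introduces the general equation and our hypotheses.
Section \ref{sec-tan} verifies the hypotheses for minimal graphs. Section \ref{sec-normal} derives the expansions, and
Section \ref{sec-decomp} proves the decompositions.

\section{The Setup}\label{sec-setup}

Write $\Omega=B_R^+$ and $\Gamma=B_R'$. In Sections \ref{sec-normal} and \ref{sec-decomp}, $\Omega$ may equally be
the cylinder $B_R'\times(0,R)$. We denote by $D$ the gradient in $y$ and by $\nabla$ the gradient in $x$.
A \emph{box} is a set $K\times[0,r]\subset\Omega\cup\Gamma$, where $K$ is a closed cube. A function is in
$C^{k,\alpha}(\Omega\cup\Gamma)$ if it is $C^{k,\alpha}$ on every box. Constants may depend on the box.

Let $u$ solve \eqref{eq-u}--\eqref{eq-bdry}, and set $v=u-\varphi$. Multiplying \eqref{eq-u} by
$(1+|Du|^2)/(1+|\nabla u|^2)$, we get
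\begin{equation}\label{eq-v}
v_{tt}-\frac{nv_t}{t}
=\frac{u_au_bu_{ab}+2v_tu_av_{at}-(1+|\nabla u|^2+v_t^2)\Delta_xu}{1+|\nabla u|^2}
+\frac{nv_t}{1+|\nabla u|^2}\cdot\frac{v_t^2}{t},
\end{equation}
where $a,b$ are summed from $1$ to $n-1$, and $u=\varphi+v$ on the right.

More generally, fix a real number $\mu\le0$ and an integer $\nu\ge2$, and set
$$\cD=t^{-2}(t\partial_t-\mu)(t\partial_t-\nu-1),\qquad
z=(z_1,z_2)=\Big(\frac vt,\,v_t\Big),\qquad Y=(z,\nabla z,\nabla^2v).$$
We consider the equation
\begin{equation}\label{eq-gen}
\cD v=F:=F_0(x,t,Y)+\sum_{a,b=1}^2F_{ab}(x,t,Y)\frac{z_az_b}{t}\quad\text{in }\Omega,
\end{equation}
under the following hypotheses, where $\ell\ge\nu+1$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(H1)] All derivatives of $F_0$ and $F_{ab}$ that involve at most $\ell-2$ differentiations in $x$ exist and are
continuous, for $(x,t)\in\Omega\cup\Gamma$ and all values of $Y$.
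\item[(H2)] We have $v\in C^\ell(\Omega)$. The function $\partial_x^\beta v$ is in $C^{1,1}(\Omega\cup\Gamma)$ for
$|\beta|\le\ell-2$ and in $C^{1,\alpha}(\Omega\cup\Gamma)$ for $|\beta|=\ell-1$. In both cases it vanishes on $\Gamma$
together with its gradient.
\end{enumerate}
Equation \eqref{eq-gen} is the one in \cite[Section 5]{HJ}, with $\underline m=\mu$ and $\overline m=\nu+1$, and
the assumptions made there imply (H1) and (H2).

Since $\nabla v=t\nabla z_1$, equation \eqref{eq-v} has the form \eqref{eq-gen} with $\mu=0$ and $\nu=n$.
It satisfies (H1) if $\varphi\in C^\ell(\Gamma)$. We verify (H2) next.

\section{Tangential Regularity}\label{sec-tan}

In this section $u$ is as in Theorem \ref{thm-finite}. Set
$$A_{ij}=\delta_{ij}-\frac{u_iu_j}{1+|Du|^2},\qquad L=A_{ij}\partial_{ij}-\frac nt\partial_t.$$
Then $Lu=0$, and the eigenvalues of $(A_{ij})$ lie in $(0,1]$. Let $\cS$ be the set of $f\in C^\infty(\Omega)$
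such that $t^k|D^kf|$ is bounded on each box, for every $k\ge0$. A smooth function of elements of $\cS$ is again in $\cS$.

We use two interior estimates from \cite[Chapter 6 and Theorem 13.6]{GT}. First, suppose a uniformly elliptic linear equation in a ball has
coefficients and right-hand side bounded in every $C^k$. Then a bound on a solution
bounds each of its derivatives at the center. Second, the same conclusion holds for an elliptic equation
$a_{ij}(Du)u_{ij}+b(y,Du)=0$ with smooth $a_{ij}$ and $b$, given bounds on $u$ and $Du$.

\begin{lemma}\label{lem-barrier}
Let $1<\gamma\le2$ and $w\in C(\Omega\cup\Gamma)\cap C^2(\Omega)$. Assume that $Lw$ is bounded on each box and that
$w(\cdot,0)\in C^{1,\gamma-1}(\Gamma)$. For $x_0\in\Gamma$, let $P(x)$ be the first order Taylor polynomial of
$w(\cdot,0)$ at $x_0$, and let $\rho=|y-(x_0,0)|$. Then
$$|w-P|\le C\rho^\gamma\quad\text{in }\{\rho\le d,\ t\ge0\},$$
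where $C$ and $d>0$ are uniform for $x_0$ in compact subsets of $\Gamma$.
\end{lemma}

\begin{proof}
We have $LP=0$, $Lt^2\le2-2n<0$ and $L\rho^2=2\sum_iA_{ii}-2n\le0$. Since $s^{\gamma/2}$ is increasing and concave in
$s$, also $L\rho^\gamma\le0$. Choose $d\le1$ so that the half balls stay in a compact subset of $\Omega\cup\Gamma$.
For large $C$, the functions $C(\rho^\gamma+t^2)\pm(w-P)$ are strict supersolutions of $L$ in the half ball. They are
nonnegative on its flat boundary by Taylor's theorem, and on its curved boundary because $w$ is bounded. Hence they are
nonnegative inside. Finally, $t^2\le\rho^\gamma$.
\end{proof}

\begin{lemma}\label{lem-gradient}
The components of $Du$, and hence the $A_{ij}$, belong to $\cS$.
\end{lemma}

\begin{proof}
For $x_0$ in a compact subset of $\Gamma$ and small $\tau>0$, consider
$$\tau^{-1}\big(u(x_0+\tau x,\tau t)-u(x_0,\tau)\big)\quad\text{in }B=B_{1/2}(e_n),\qquad e_n=(0,\dots,0,1).$$
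This function solves \eqref{eq-u} and vanishes at $e_n$. By Lemma \ref{lem-barrier}, it is bounded by a constant $H$
independent of $x_0$ and $\tau$. We call it $u$ again and bound $|Du(e_n)|$ in terms of $n$ and $H$.

Let $W=\sqrt{1+|Du|^2}$. Differentiating \eqref{eq-u} gives
$Lu_k=2W^{-1}A_{ij}W_iu_{jk}-\delta_{kn}nu_t/t^2$. Since $W$ is a convex function of $Du$ and $t\ge1/2$ in $B$,
$$LW\ge\frac{u_k}{W}Lu_k\ge\frac2WA_{ij}W_iW_j-4nW.$$
Set $\zeta=u/(8H)+1/8-|y-e_n|^2$ and $\eta=e^{N\zeta}-1$, with $N>0$ to be chosen. Then $\zeta(e_n)=1/8$,
$\zeta\le1/4$ and $L\zeta\ge-4n$ in $B$, and $\zeta\le0$ on $\partial B$. So $\eta W$ has a positive maximum at an interior point.
There $W\eta_i=-\eta W_i$, and therefore
$$0\ge L(\eta W)\ge W(L\eta-4n\eta)\ge We^{N\zeta}\big(N^2A_{ij}\zeta_i\zeta_j-4nN-4n\big).$$
On the other hand, $A_{ij}u_j=u_i/W^2$ yields
$$A_{ij}\zeta_i\zeta_j\ge\frac1{W^2}\Big(\frac{|Du|^2}{64H^2}-\frac{|Du|}{4H}\Big),$$
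and the right-hand side tends to $1/(64H^2)$ as $|Du|\to\infty$. Fixing $N=N(n,H)$ large, we obtain $W\le C(n,H)$ at the maximum point.
This bounds $\eta W$, and hence $W(e_n)$.

Thus the gradient of the original solution is bounded on each box. The rescaled solutions then have bounded gradients in $B$, and the
second interior estimate bounds all their derivatives at $e_n$. Scaling back gives the lemma.
\end{proof}

\begin{theorem}\label{thm-tan}
The function $v=u-\varphi$ satisfies {\rm(H2)}.
\end{theorem}

\begin{proof}
Let $w=\partial_x^\beta u$. Put $\gamma=2$ if $|\beta|\le\ell-2$, and $\gamma=1+\alpha$ if $|\beta|=\ell-1$.
It suffices to prove, by induction on $|\beta|$, that
$$w\in C^{1,\gamma-1}(\Omega\cup\Gamma),\qquad t^{2-\gamma}D^2w\in\cS,\qquad
w=\partial_x^\beta\varphi\ \text{ and }\ w_t=0\ \text{ on }\Gamma.$$
The function $w$ is continuous up to $\Gamma$ with boundary value $\partial_x^\beta\varphi\in C^{1,\gamma-1}(\Gamma)$. This holds by
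assumption if $\beta=0$, and by the induction hypothesis otherwise. Differentiating $Lu=0$, we see that $Lw$ is a smooth function of $Du$ and
of the $D^2\partial_x^{\beta'}u$ with $|\beta'|<|\beta|$. Hence $Lw\in\cS$.

By Lemma \ref{lem-barrier}, $|w-P|\le C\tau^\gamma$ in the ball with center $(x_0,\tau)$ and radius $\tau/2$, for small $\tau$.
Apply the first interior estimate to $\tau^{-\gamma}(w-P)(x_0+\tau x,\tau t)$ in $B_{1/2}(e_n)$, using Lemma \ref{lem-gradient}. We get
$$|D^k(w-P)(x_0,\tau)|\le C_k\tau^{\gamma-k}\quad\text{for all }k\ge0.$$
The case $k=1$ shows that $w_t\to0$ at $\Gamma$, and the cases $k\ge2$ show that $t^{2-\gamma}D^2w\in\cS$.
Finally, join two points at distance $d$ by a path that rises by $d$, crosses over, and descends by $d$. Integrating
$|D^2w|\le Ct^{\gamma-2}$ along it shows that the values of $Dw$ at the two points differ by at most $Cd^{\gamma-1}$.
\end{proof}

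\section{Expansions along the Normal Direction}\label{sec-normal}

Fix a box $K\times[0,r]$ and put $G=K\times(0,r]$. For an integer $k\ge0$ and $\sigma\in\R$, let $\cO_k^\sigma$ be the set of
functions $f$ such that $f,\partial_tf,\dots,\partial_t^kf$ are continuous in $G$ and, for every $\delta>0$,
$$\|f(x,\tau\,\cdot\,)\|_{C^{k,\alpha}([1/2,1])}\le C_\delta\,\tau^{\sigma-\delta}\quad\text{for all }(x,\tau)\in G.$$
The norm is taken in the normal variable only. These spaces decrease as $k$ or $\sigma$ increases, and
\begin{equation}\label{eq-rules}
\cO_k^\sigma\cO_k^{\sigma'}\subset\cO_k^{\sigma+\sigma'},\qquad
\partial_t\cO_{k+1}^\sigma\subset\cO_k^{\sigma-1},\qquad
c(x)t^i(\log t)^j\in\cO_k^i,
\end{equation}
for $c\in C(K)$ and integers $i$ and $j\ge0$. Let $\cA_k$ be the set of functions $f$ for which there is a finite sum
$$P=\sum_{i=0}^k\sum_{j\ge0}c_{ij}(x)t^i(\log t)^j,\qquad c_{ij}\in C(K),$$
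with $f-P\in\cO_k^{k+\alpha}$. The sum $P$ is unique, and we call it the \emph{expansion} of $f$.
By \eqref{eq-rules}, $\cA_k$ is an algebra and $\cA_{k+1}\subset\cA_k$. We write $f\in\dot\cA_k$ if in addition $f\to0$ as $t\to0$,
that is, if $P$ has no terms with $i=0$.

\begin{lemma}\label{lem-algebra}
{\rm(i)} If $f\in\dot\cA_{k+1}$, then $f/t$ and $f_t$ are in $\cA_k$.

{\rm(ii)} If $f,g\in\cA_k\cap\cO_k^1$, then $fg/t\in\cA_k$.

{\rm(iii)} If the components of $Y$ are in $\dot\cA_k$, and $\Phi$ and all its derivatives in $(t,Y)$ are continuous, then
$\Phi(x,t,Y)\in\cA_k$.

\noindent In each case the expansion is found by formal substitution, with $\Phi$ replaced by its Taylor series at $(t,Y)=0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq-rules}. In (ii), the expansions $P$ and $Q$ of $f$ and $g$ have no terms with $i=0$, and
$$\frac{fg}t=\frac{PQ}t+\frac Pt(g-Q)+(f-P)\frac gt,\qquad\text{where }\ \frac Pt,\ \frac gt\in\cO_k^0.$$
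In (iii), the components of $Z=(t,Y)$ are in $\cA_k\cap\cO_k^\alpha$. By Taylor's formula, $\Phi(x,Z)$ is a polynomial in $Z$ with coefficients in
$C(K)$, plus finitely many terms $Z^\omega\Phi_\omega(x,Z)$ with $|\omega|\alpha\ge k+\alpha$ and $\Phi_\omega$ as regular as $\Phi$.
Since $Z(x,\tau\,\cdot\,)$ is bounded in $C^{k,\alpha}([1/2,1])$, so is $\Phi_\omega(x,Z(x,\tau\,\cdot\,))$. Hence these terms are in $\cO_k^{k+\alpha}$.
\end{proof}

For a polynomial $p(\lambda)$ and an integer $i\ge2$, we have
\begin{equation}\label{eq-indicial}
\cD\big[t^ip(\log t)\big]=t^{i-2}(\cD_ip)(\log t),\qquad \cD_i=(\partial_\lambda+i-\mu)(\partial_\lambda+i-\nu-1).
\end{equation}
The operator $\cD_i$ maps the space of polynomials onto itself. It preserves the degree if $i\ne\nu+1$, and lowers it by one if $i=\nu+1$.

\begin{lemma}\label{lem-ode}
Let $f,f_t,f_{tt}$ be continuous in $G$, with $f\to0$ as $t\to0$. If $\cD f\in\cA_k$, then $f\in\dot\cA_{k+2}$.
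\end{lemma}

\begin{proof}
By \eqref{eq-indicial}, after subtracting from $f$ finitely many terms $c(x)t^i(\log t)^j$ with $i\ge2$, we may assume that
$g=\cD f\in\cO_k^{k+\alpha}$. Let $t_0=0$ if $k\ge\nu-1$, and $t_0=r$ otherwise. Then
$$h(x,t)=\frac1{\nu+1-\mu}\Big(t^{\nu+1}\int_{t_0}^ts^{-\nu}g(x,s)\,ds-t^\mu\int_0^ts^{1-\mu}g(x,s)\,ds\Big)$$
satisfies $\cD h=g$ and $|h|+t|h_t|\le C_\delta t^{k+2+\alpha-\delta}$. On $[1/2,1]$, the function $h(x,\tau\,\cdot\,)$ solves an ordinary differential equation with
fixed smooth coefficients and right-hand side $\tau^2g(x,\tau\,\cdot\,)$. This equation upgrades the $C^1$ bound to a $C^{k+2,\alpha}$ bound, so
$h\in\cO_{k+2}^{k+2+\alpha}$. Finally, $f-h=a(x)t^\mu+b(x)t^{\nu+1}$. Letting $t\to0$ gives $a=0$, and setting $t=r$ shows that $b$ is continuous.
\end{proof}

\begin{theorem}\label{thm-expansion}
Let $v$ solve \eqref{eq-gen}, and assume {\rm(H1)} and {\rm(H2)}. Then there are functions $c_{ij}\in C^{\ell-i}(\Gamma)$, $2\le i\le\ell$, $j\ge0$, such that on each box only
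finitely many of them are nonzero and
\begin{equation}\label{eq-expansion}
\partial_x^\beta v-\sum_{i=2}^k\sum_j\partial_x^\beta c_{ij}(x)\,t^i(\log t)^j\in\cO_k^{k+\alpha}
\quad\text{whenever }k+|\beta|\le\ell.
\end{equation}
\end{theorem}

\begin{proof}
We show by induction on $k$ that $\partial_x^\beta v\in\dot\cA_k$ whenever $k+|\beta|\le\ell$.
For $k=0$ and $k=1$, (H2) gives $\partial_x^\beta v\in\cO_k^{k+\alpha}$. Assume the claim for $k$ and $k+1$, and let $|\beta|\le\ell-k-2$.

By Lemma \ref{lem-algebra}(i), the components of $\partial_x^\beta Y$ are in $\cA_k$. By (H2), $Y\to0$ as $t\to0$, and
$\partial_x^\beta v\in\cO_1^2$. The latter gives $\partial_x^\beta z\in\cO_0^1$. For $k\ge1$, it follows that the expansion of
$\partial_x^\beta z$ has no terms with $i=0$. So $\partial_x^\beta z\in\cA_k\cap\cO_k^1$ in all cases.
By the chain rule, $\partial_x^\beta F$ is a polynomial in functions of the forms
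$$\Phi(x,t,Y),\qquad\partial_x^{\beta'}Y,\qquad t^{-1}\,\partial_x^{\beta'}z_a\,\partial_x^{\beta''}z_b,$$
where $\Phi$ is a derivative of $F_0$ or $F_{ab}$ allowed in (H1), and $|\beta'|,|\beta''|\le|\beta|$. By Lemma \ref{lem-algebra}, all of these are in $\cA_k$.
Thus $\cD\partial_x^\beta v\in\cA_k$, and Lemma \ref{lem-ode} gives $\partial_x^\beta v\in\dot\cA_{k+2}$. This completes the induction.

Let $c_{ij}$ be the coefficients of $v\in\cA_\ell$. By uniqueness, they do not depend on the box. They vanish for $i\le1$, because $v=O(t^2)$.
If $f$ and $\partial f/\partial x_a$ are both in $\cA_k$, integrate the latter along a segment in the $x_a$-direction and compare coefficients.
This shows that the expansion of $\partial f/\partial x_a$ is the derivative of that of $f$. Hence $c_{ij}\in C^{\ell-i}$, and \eqref{eq-expansion} holds.
\end{proof}

We set $c_{0j}=c_{1j}=0$, and determine which logarithms can occur.

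\begin{cor}\label{cor-logs}
We have $c_{ij}\equiv0$ unless $i>\nu j$. If $c_{\nu+1,1}\equiv0$, then $c_{ij}\equiv0$ for all $j\ge1$.
\end{cor}

\begin{proof}
Let $p_i=\sum_jc_{ij}(x)\lambda^j$, and let $\deg$ denote the degree in $\lambda$. We prove by induction on $i\ge2$ that
$\deg p_i\le\kappa(i-1)$, with $\kappa=1/\nu$.

The expansion of $Y$ in $\cA_{\ell-2}$ has the form $\sum_{e\ge1}t^eY_e(x,\log t)$, where $Y_e$ is linear in $p_e$, $p_{e+1}$ and their derivatives.
So the induction hypothesis gives $\deg Y_e\le\kappa e$ for $e\le i-2$. Compare the coefficients of $t^{i-2}$ in \eqref{eq-gen}.
By \eqref{eq-indicial} and Lemma \ref{lem-algebra}, $\cD_ip_i$ is a linear combination, with coefficients depending on $x$, of products of components of
$Y_{e_1},\dots,Y_{e_s}$. For products coming from $F_0$, we have $e_1+\dots+e_s\le i-2$. For the others, $s\ge2$ and $e_1+\dots+e_s\le i-1$.
In both cases every index is at most $i-2$. Therefore
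$$\deg\cD_ip_i\le\kappa(i-1),$$
which is the claim if $i\ne\nu+1$. If $i=\nu+1$, every index is less than $\nu$, so every factor is independent of $\lambda$.
Then $\deg p_{\nu+1}\le1=\kappa\nu$, as required.

If $c_{\nu+1,1}\equiv0$, then $p_{\nu+1}$ is independent of $\lambda$, and the same induction works with $\kappa=0$.
\end{proof}

\section{The Boundary Decomposition}\label{sec-decomp}

We first construct the operators in \eqref{eq-idea}. Fix an integer $M\ge0$. Let $V$ be the span of the functions $s^i(\log s)^j$ with $0\le i\le\ell$ and
$0\le j\le M$, and let $N=(\ell+1)(M+1)$ be its dimension. The sequences $h\mapsto h^j2^{-ih}$ form a basis of solutions of the linear recurrence of order $N$ with
characteristic polynomial $\prod_{i=0}^\ell(X-2^{-i})^{M+1}$. Hence an element of $V$ can be prescribed arbitrarily, and is determined, by its values at
$1,2^{-1},\dots,2^{1-N}$. Since $V$ is invariant under dilations, the same is true for the nodes $t,2^{-1}t,\dots,2^{1-N}t$, for any $t>0$.

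Given a function $f$ on $\Omega$ and a point $(x,t)\in\Omega$, let $\sum_{j=0}^MQ_j(s)(\log s)^j$, with polynomials $Q_j$, be the element of $V$ that agrees with
$f(x,\cdot)$ at these nodes. Define
$$\Pi_jf(x,t)=Q_j(t).$$
Since $t$ is a node, and since interpolation reproduces the elements of $V$,
\begin{equation}\label{eq-Pi}
\sum_{j=0}^M(\log t)^j\,\Pi_jf=f,\qquad \Pi_j\big[c(x)t^i(\log t)^{j'}\big]=\delta_{jj'}\,c(x)t^i,
\end{equation}
for $0\le i\le\ell$ and $0\le j'\le M$. In the basis $(s/t)^i(\log s-\log t)^j$, the coefficients of the interpolant are linear combinations of the values
$f(x,2^{-h}t)$, with weights independent of $(x,t)$. Expanding the powers of $\log s-\log t$, we find polynomials $q_{jh}$ of degree at most $M$ such that
\begin{equation}\label{eq-Pi-formula}
\Pi_jf(x,t)=\sum_{h=0}^{N-1}q_{jh}(\log t)\,f(x,2^{-h}t).
\end{equation}
In particular, $\Pi_j$ commutes with $\partial_x^\beta$ and maps $C^\ell(\Omega)$ and each $\cO_k^\sigma$ into itself.

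\begin{theorem}\label{thm-gen-finite}
Let $v$ solve \eqref{eq-gen}, assume {\rm(H1)} and {\rm(H2)}, and let $m<\ell/\nu\le m+1$ with $m$ an integer. Then there are functions $w_0,\dots,w_m$, in
$C^{\ell,\epsilon}(\Omega\cup\Gamma)$ for every $\epsilon\in(0,\alpha)$, such that
$$v=\sum_{j=0}^mw_j(\log t)^j\quad\text{in }\Omega,\qquad\partial_t^iw_j=i!\,c_{ij}\quad\text{on }\Gamma\ \text{ for }0\le i\le\ell.$$
In particular, $\partial_t^iw_j=0$ on $\Gamma$ for $i\le\nu j$. If $\partial_t^{\nu+1}w_1=0$ on $\Gamma$, then $w_1=\dots=w_m=0$.
\end{theorem}

\begin{proof}
Let $M\ge0$ be the least integer such that $c_{ij}\equiv0$ for all $j>M$ and $i\le\ell$. By Corollary \ref{cor-logs}, $M\le m$, and $M=0$ if $c_{\nu+1,1}\equiv0$. Set
$$w_j=\Pi_jv\quad\text{for }j\le M,\qquad w_j=0\quad\text{for }M<j\le m.$$
The decomposition holds by \eqref{eq-Pi}. Fix $j\le M$, a box $K\times[0,r]$, and $\epsilon\in(0,\alpha)$. Applying $\Pi_j$ to \eqref{eq-expansion} removes all the logarithms:
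$$\partial_x^\beta w_j-\sum_{i=0}^k\partial_x^\beta c_{ij}\,t^i\in\cO_k^{k+\alpha}\quad\text{for }k+|\beta|\le\ell.$$
Differentiating $k$ times in $t$, we obtain
\begin{equation}\label{eq-trace}
\partial_t^k\partial_x^\beta w_j-k!\,\partial_x^\beta c_{kj}\in\cO_0^\alpha.
\end{equation}
Hence $w_j$ is $C^\ell$ on the box and has the stated boundary values. It remains to show that each derivative $g$ of $w_j$ of order $\ell$ is $C^\epsilon$.

In the normal direction, \eqref{eq-trace} gives
\begin{equation}\label{eq-holder-t}
|g(x,t)-g(x,t')|\le C|t-t'|^\epsilon.
\end{equation}
Indeed, take $\delta=\alpha-\epsilon$ in the definition of $\cO_0^\alpha$. If $t/2\le t'\le t$, the left-hand side is at most
$Ct^\epsilon((t-t')/t)^\alpha$. If $t'<t/2$, it is at most $Ct^\epsilon$.

For the tangential directions, let $x,x'\in K$ with $0<d=|x-x'|\le r$, and choose an interval $[a,a+d]\subset[0,r]$ containing $t$. There are two cases.

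Suppose $g=\partial_x^\beta w_j=\Pi_j\partial_x^\beta v$ with $|\beta|=\ell$. By \eqref{eq-holder-t}, we may replace $t$ by $a+d$ at a cost of $Cd^\epsilon$, and so assume $t\ge d$.
Since $\partial_x^\beta v$ is $C^\alpha$ by (H2), formula \eqref{eq-Pi-formula} gives
$$|g(x',t)-g(x,t)|\le C(1+|\log d|)^Md^\alpha\le Cd^\epsilon.$$

Otherwise $g=f_t$, where $f$ is a derivative of $w_j$ of order $\ell-1$. With $x_\xi=x+\xi(x'-x)$, we compute a mixed difference of $f$ in two ways:
$$\int_a^{a+d}\big[g(x',s)-g(x,s)\big]\,ds=\int_0^1(x'-x)\cdot\big[\nabla f(x_\xi,a+d)-\nabla f(x_\xi,a)\big]\,d\xi.$$
Estimate \eqref{eq-holder-t} applies to both $g$ and $\nabla f$. So the left-hand side is $d\,[g(x',t)-g(x,t)]+O(d^{1+\epsilon})$, and the right-hand side is $O(d^{1+\epsilon})$.
Again $|g(x',t)-g(x,t)|\le Cd^\epsilon$.
\end{proof}

For the smooth case we use Borel's lemma: for any functions $b_{kj}\in C^\infty(\Gamma)$, $k,j\ge0$, some function in $C^\infty(\Gamma\times\R^2)$ has the Taylor series
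$\sum b_{kj}(x)t^ks^j$ along $t=s=0$. This is \cite[Theorem 1.2.6]{Hormander}, applied twice after a partition of unity.

\begin{theorem}\label{thm-gen-smooth}
Let $v$ solve \eqref{eq-gen}, and assume {\rm(H1)} and {\rm(H2)} for every $\ell$. Then $v=U(x,t,t^\nu\log t)$ for some $U(x,t,s)\in C^\infty((\Omega\cup\Gamma)\times\R)$.
If $U_{ts}(\cdot,0,0)=0$ on $\Gamma$ for such a $U$, then $v\in C^\infty(\Omega\cup\Gamma)$.
\end{theorem}

\begin{proof}
The coefficients $c_{ij}$ are now smooth and defined for all $i$. Let $U_0(x,t,s)$ have the Taylor series $\sum_{k,j}c_{k+\nu j,j}(x)t^ks^j$, and set
$$E(x,t)=v(x,t)-U_0(x,t,t^\nu\log t).$$
By Corollary \ref{cor-logs}, substituting $s=t^\nu\log t$ in this series produces exactly the terms $c_{ij}t^i(\log t)^j$. So Lemma \ref{lem-algebra}(iii), applied to $\partial_x^\beta U_0$, and
\eqref{eq-expansion} give $\partial_x^\beta E\in\cO_k^{k+\alpha}$ for all $k$ and $\beta$. Thus all derivatives of $E$ tend to zero at $\Gamma$, uniformly on each box. Hence $E\in C^\infty(\Omega\cup\Gamma)$, and we may take $U=U_0+E$.

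For any $U$ representing $v$, Lemma \ref{lem-algebra}(iii) shows that $U_{ts}(\cdot,0,0)=c_{\nu+1,1}$. If this vanishes, Theorem \ref{thm-gen-finite} gives $v\in C^\ell(\Omega\cup\Gamma)$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-smooth} and \ref{thm-finite}]
By \eqref{eq-v} and Theorem \ref{thm-tan}, the function $v=u-\varphi$ solves \eqref{eq-gen} with $\mu=0$ and $\nu=n$, and (H1) and (H2) hold. If $\varphi$ is smooth, they hold for every $\ell$.
Apply Theorems \ref{thm-gen-smooth} and \ref{thm-gen-finite}, and add $\varphi(x)$ to $U$ and to $w_0$, respectively.
\end{proof}

\end{document}
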